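\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Ques}[Def]{Question}

\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X_\omega}
\newcommand{\PP}{\mathcal P}

\title[Hypercyclicity, chaos and ergodicity of the Collatz operator]{Weights for which the Collatz operator is hypercyclic, chaotic or ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Collatz map $T$ induces an operator $\TT\colon z^k\mapsto z^{T(k)}$ on weighted Bergman spaces. We determine all the weights for which $\TT$ is hypercyclic, mixing, chaotic, frequently hypercyclic, or ergodic with respect to a Gaussian measure with full support. The last three properties turn out to be equivalent. We assume only that $\TT$ is bounded, and nothing about the Collatz Conjecture. The equivalence is due to the multiples of $3$: once they are removed, $\TT$ can be frequently hypercyclic without having any unimodular eigenvalue. As a by-product, we obtain an ergodic operator on a Hilbert space with no eigenvalue at all.
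\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to characterize the main dynamical properties of a linear operator attached to the Collatz map
\[
T(n)=\begin{cases} n/2 & \text{if $n$ is even,}\\ (3n+1)/2 & \text{if $n$ is odd.}\end{cases}
\]
According to the Collatz Conjecture, the orbit of every positive integer ends in the cycle $(1,2)$. Neither other cycles nor unbounded orbits have been ruled out. See \cite{lag} for a survey, and \cite{tao} for the behaviour of almost all orbits.

Following work of Berg and Meinardus \cite{ber}, Neklyudov \cite{nek} studied the operator $z^k\mapsto z^{T(k)}$ on the Bergman space modulo $\operatorname{span}[1,z,z^2]$. He proved it to be hypercyclic if $T$ has no non-trivial cycle. B\'ehani \cite{beh} then considered, for a positive weight $\omega$, the space
\[
\XX=\Big\{f=\sum_{k\geq3}c_k(f)z^k\ ;\ \|f\|^2=\sum_{k\geq3}\frac{|c_k(f)|^2}{\omega(k)}<+\infty\Big\}
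\]
and the operator given by $\TT z^k=z^{T(k)}$, with the convention $z^1=z^2=0$. We regard $\XX$ as a Hilbert space of formal series. If $\omega$ grows subexponentially, these series converge on the unit disk and $\XX$ is a weighted Bergman space modulo $\operatorname{span}[1,z,z^2]$. We call $\omega$ \emph{admissible} if $\TT$ is bounded on $\XX$.

The two main results of \cite{beh} concern admissible weights which are bounded from below. If $\omega(k2^n)\to+\infty$ for all $k\geq3$, then $\TT$ is hypercyclic. If $\sum_n1/\omega(k2^n)<+\infty$ for all $k\geq3$, then $\TT$ is chaotic, frequently hypercyclic and ergodic in the Gaussian sense. The case $\liminf\omega=0$ is left there as an open question.

We give necessary and sufficient conditions, valid for all admissible weights. For $k\geq3$, set
\[
G(k)=\{j\geq3\ ;\ T^n(j)=T^n(k)\text{ for some }n\geq0\},\qquad W(k)=\sum_{j\in G(k)}\omega(j),
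\]
and
\[
E_\omega=\{k\geq3\ ;\ \text{the $T$-orbit of $k$ is unbounded and }W(k)<+\infty\}.
\]
Throughout, multiples of $3$ are understood to be positive.

\begin{Thm}\label{A}
Let $\omega$ be admissible. Then $\TT$ is hypercyclic if and only if there is an increasing sequence of integers $(n_i)_{i\geq1}$ such that
\[
\omega(k2^{n_i})\to+\infty\ \text{ for every multiple $k$ of $3$,}\qquad
\omega(T^{n_i}(k))\to+\infty\ \text{ for every }k\in E_\omega.
\]
In this case $\TT$ is weakly mixing. It is mixing if and only if one can take $n_i=i$.
\end{Thm}

\begin{Thm}\label{B}
Let $\omega$ be admissible. The following are equivalent:
\begin{enumerate}[(i)]
\item $\TT$ is chaotic;
\item $\TT$ is frequently hypercyclic;
\item $\TT$ has an invariant probability measure with full support;
\item $\TT$ is strongly mixing, and hence ergodic, with respect to an invariant Gaussian measure with full support;
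\item $\TT$ satisfies the Frequent Hypercyclicity Criterion;
\item the following two conditions hold:
\begin{align}
&\sum_{n\geq0}1/\omega(k2^n)<+\infty\quad\text{for every odd multiple $k$ of $3$,}\tag{a}\label{a}\\
&\sum_{n\geq0}1/\omega(T^n(k))<+\infty\quad\text{for every }k\in E_\omega.\tag{b}\label{b}
\end{align}
\end{enumerate}
\end{Thm}

The set $E_\omega$ is empty when $\omega$ is bounded from below (Lemma \ref{below}). For such weights the dynamical properties above depend only on the values of $\omega$ at the multiples of $3$, and both results of \cite{beh} follow. For general weights, the conditions on $E_\omega$ can be dropped if and only if $T$ has no unbounded orbit (Proposition \ref{divergent}). Possible non-trivial cycles impose no condition.

The operator $\TT$ is the backward shift on the graph of $T$. For shifts on directed trees, Grosse-Erdmann and Papathanasiou characterized hypercyclicity and mixing in \cite{gp1}, and chaos in \cite{gp2}, the latter by means of continued fractions. On the components of the graph which are trees, Theorem \ref{A} can also be derived from \cite{gp1}. Graphs with cycles appear, in an $\ell^1$ setting, in \cite{cemp}. The equivalence between chaos and frequent hypercyclicity for classical weighted shifts on $\ell^p$ is due to Bayart and Ruzsa \cite{br}, and we use their difference set method. That method was applied to operator-weighted shifts in \cite{mp} and to lattice graphs in \cite{cdz}.

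One could expect the equivalence of (i) and (ii) to be a general fact about shifts on trees. Our third result shows that it is not, and that it can even fail inside $\XX$. Let $V_*$ be the set of integers $k\geq4$ which are not divisible by $3$ and whose orbit reaches $1$. The closed span $\mathcal Y_\omega$ of $\{z^k;k\in V_*\}$ is invariant under $\TT$.

\begin{Thm}\label{C}
There is an admissible weight $\omega$ such that $\TT$ is chaotic on $\XX$, while its restriction to $\mathcal Y_\omega$ is ergodic with respect to a probability measure with full support, hence frequently hypercyclic, and has no eigenvalue of modulus $1$.
\end{Thm}

In fact we determine exactly the locally finite rooted trees without leaves on which chaos and frequent hypercyclicity coincide for all weights (Theorem \ref{trees}). A frequently hypercyclic operator without unimodular eigenvalues was constructed on $c_0$ by Bayart and Grivaux \cite{bg}. Whether one exists on a Hilbert space, or even on a reflexive space, is asked in \cite[Question 3.19]{gm}. Theorem \ref{C} answers this question. A variant gives an ergodic Hilbert space operator without any eigenvalue (Corollary \ref{noeig}), which answers \cite[Question 7.2]{gmm}. These numbers refer to the arXiv versions. To our knowledge, both questions were open.

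Section 2 describes the preimages under $T$ and constructs a dense subspace adapted to $\TT$. Theorems \ref{A} and \ref{B} are proved in Section 3, and Theorem \ref{C} in Section 4. We close with two questions in Section 5.

\section{Boundedness of $\TT$ and structure of the preimages}

The preimages of $k\geq3$ are $2k$ and, if $k\equiv2\pmod 3$, the odd number $(2k-1)/3$. By \cite[Proposition 2.1]{beh}, $\omega$ is admissible if and only if there is $C\geq1$ such that
\begin{equation}\label{bound}
\sum_{T(j)=k}\omega(j)\leq C\omega(k)\qquad\text{for every }k\geq3.
\end{equation}
We fix such a weight and such a constant. Note that $c_k(\TT^nf)=\sum_{T^n(j)=k}c_j(f)$. A multiple of $3$ has only one preimage, which is again a multiple of $3$. Hence
\begin{equation}\label{ray}
c_k(\TT^nf)=c_{k2^n}(f)\qquad\text{if }3\mid k.
\end{equation}
Moreover, the Cauchy--Schwarz inequality gives
\begin{equation}\label{flux}
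|c_{T^n(k)}(\TT^nf)|\leq W(k)^{1/2}\|f\|\qquad\text{if }k\in E_\omega.
\end{equation}

We next choose a right inverse of $T$ which leads quickly to the multiples of $3$.

\begin{Def}
For $k\geq3$, let $\sigma(k)=(2k-1)/3$ if $k\equiv5\pmod9$, and $\sigma(k)=2k$ otherwise. Let $S$ be the linear map on the polynomials of $\XX$ given by $Sz^k=z^{\sigma(k)}$. Finally, let
\[
\PP=\operatorname{span}\big[\{z^k-z^j;\ k\geq3,\ j\in G(k)\}\cup\{z^k;\ k\in E_\omega\}\big].
\]
\end{Def}

Clearly $T(\sigma(k))=k$, so $\TT Sf=f$ for every polynomial $f$. If $j\in G(k)$, then $\TT^n(z^k-z^j)=0$ for all large $n$.

\begin{Lem}\label{sigma}
For every $k\geq3$, the integer $m=\sigma^6(k)$ is a multiple of $3$, and $\sigma^n(k)=m2^{n-6}$ for $n\geq6$. Moreover $S(\PP)\subset\PP$.
\end{Lem}

\begin{proof}
The map $\sigma$ doubles the multiples of $3$. Suppose that $3\nmid k$. Since $2$ is a primitive root modulo $9$, there is a least $r\in\{0,\dots,5\}$ such that $2^rk$ has the form $9l+5$. Then $\sigma^{r+1}(k)=6l+3$, which proves the first statement.

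If $j\in G(k)$, then $\sigma(j)\in G(\sigma(k))$. If $k\in E_\omega$, then $\sigma(k)$ has an unbounded orbit and $T$ maps $G(\sigma(k))$ into $G(k)$. So $W(\sigma(k))\leq CW(k)$ by \eqref{bound}, and $\sigma(k)\in E_\omega$.
\end{proof}

The following result replaces the density of eigenvectors used in \cite{beh}. The averaging in its proof is the reverse H\"older inequality of \cite{gp1}.

\begin{Thm}\label{dense}
If $\sup_n\omega(m2^n)=+\infty$ for every multiple $m$ of $3$, then $\PP$ is dense in $\XX$.
\end{Thm}

\begin{proof}
We first show that $W(k)=+\infty$ if the orbit of $k\geq3$ is bounded. Let $T^s(k)$ be periodic, with period $L$, and let $m=\sigma^6(k)$. If $L$ divides $n+6$, then
\[
T^{s+n+6}(m2^n)=T^s(k)=T^{s+n+6}(k),
\]
so $m2^n\in G(k)$. By \eqref{bound}, $\omega(m2^n)\geq C^{-L}\omega(m2^{n'})$ whenever $n\leq n'\leq n+L$. Hence $\omega$ is unbounded on $G(k)$.

Thus $W(k)=+\infty$ for every $k\notin E_\omega$. For such a $k$ and a non-empty finite set $F\subset G(k)$, put
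\[
g_F=\Big(\sum_{j\in F}\omega(j)\Big)^{-1}\sum_{j\in F}\omega(j)z^j.
\]
Then $z^k-g_F\in\PP$, and $\|g_F\|^2=(\sum_{j\in F}\omega(j))^{-1}$ can be made arbitrarily small. So the closure of $\PP$ contains every monomial.
\end{proof}

\begin{Lem}\label{below}
If $k\geq3$ and $T^n(k)$ is odd, then $2^n(3T^n(k)+1)\in G(k)$. In particular $G(k)$ is infinite, and $E_\omega=\emptyset$ if $\omega$ is bounded from below.
\end{Lem}

\begin{proof}
The image of this integer under $T^{n+1}$ is $(3T^n(k)+1)/2=T^{n+1}(k)$. Every orbit takes odd values infinitely often.
\end{proof}

\section{Linear dynamics of the operator $\TT$}

Let $A$ be a bounded operator on a separable complex Hilbert space $H$. Our references for linear dynamics are \cite{bm} and \cite{gep}.

\subsection{Hypercyclicity}

The operator $A$ is \emph{hypercyclic} if it has a dense orbit. Equivalently, for all non-empty open sets $U$ and $U'$ we have $A^n(U)\cap U'\neq\emptyset$ for infinitely many $n$. It is \emph{mixing} if this holds for all large $n$, and \emph{weakly mixing} if $A\oplus A$ is hypercyclic.

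\begin{Thm}[{\cite[Theorems 3.4 and 3.10]{gep}}]\label{HC}
Let $X_0$ and $Y_0$ be dense in $H$, and let $S\colon Y_0\to Y_0$ satisfy $ASy=y$ on $Y_0$. Suppose that, for some increasing sequence $(n_i)$, we have $A^{n_i}\to0$ pointwise on $X_0$ and $S^{n_i}\to0$ pointwise on $Y_0$. Then $A$ is weakly mixing. If $n_i=i$, then $A$ is mixing.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $(n_i)$ is as in the statement. The space $X_0=\PP$ is dense by Theorem \ref{dense}. On it $\TT^{n_i}\to0$ pointwise, because $\|\TT^{n_i}z^k\|^2=1/\omega(T^{n_i}(k))$ for $k\in E_\omega$. Let $Y_0$ be the space of polynomials. For $k\geq3$, $m=\sigma^6(k)$ and $n_i\geq6$, we have
\[
\|S^{n_i}z^k\|^2=\frac1{\omega(m2^{n_i-6})}\leq\frac{C^6}{\omega(m2^{n_i})}\longrightarrow0.
\]
So Theorem \ref{HC} applies.

Conversely, let $F$ be a finite set of multiples of $3$ and let $F'$ be a finite subset of $E_\omega$. Put $g=\sum_{k\in F'}z^k$ and $h=\sum_{k\in F}z^k$. Let $\varepsilon>0$ be so small that $\varepsilon\,\omega(k)^{1/2}<1/2$ on $F$ and $\varepsilon W(k)^{1/2}<1/2$ on $F'$. An unbounded orbit tends to infinity, so for large $n$ we have $2^nF\cap F'=\emptyset$ and $T^n(F')\cap F=\emptyset$. Suppose that, for such an $n$, some $f$ satisfies
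\[
\|f-g\|<\varepsilon\qquad\text{and}\qquad\|\TT^nf-h\|<\varepsilon.
\]
For $k\in F$, \eqref{ray} gives $|c_{k2^n}(f-g)|=|c_k(\TT^nf)|>1/2$. Therefore $\omega(k2^n)>1/(4\varepsilon^2)$. For $k\in F'$, we have $c_{T^n(k)}(\TT^ng)\geq1$, so \eqref{flux} applied to $f-g$ gives
\[
|c_{T^n(k)}(\TT^nf-h)|=|c_{T^n(k)}(\TT^nf)|>1/2.
\]
Therefore $\omega(T^n(k))>1/(4\varepsilon^2)$.

If $\TT$ is hypercyclic, such an $f$ exists for infinitely many $n$. We obtain $(n_i)$ by letting $F$ and $F'$ exhaust the two sets while $\varepsilon\to0$. If $\TT$ is mixing, such an $f$ exists for all large $n$, and the limits hold along the full sequence.
\end{proof}

\subsection{Frequent hypercyclicity and ergodicity}

The operator $A$ is \emph{chaotic} if it is hypercyclic and its periodic points are dense. It is \emph{frequently hypercyclic} if some orbit visits each non-empty open set along a set of times of positive lower density. By Birkhoff's ergodic theorem, this is the case if $A$ is ergodic with respect to an invariant probability measure with full support.

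\begin{Thm}[Frequent Hypercyclicity Criterion, {\cite[Theorem 9.9 and Proposition 9.11]{gep}}]\label{FHC}
Let $X_0$ be dense in $H$ and let $S\colon X_0\to X_0$. Suppose that for every $x\in X_0$ we have $ASx=x$, and that the series $\sum_nA^nx$ and $\sum_nS^nx$ converge unconditionally. Then $A$ is frequently hypercyclic and chaotic.
\end{Thm}

Our invariant measures will be laws of random series. When $\Theta$ is a single point, the next lemma is a well-known construction (see \cite{bm2,mup}). The parameter $\theta$ will be needed in Section 4.

\begin{Lem}\label{series}
Let $\tau$ be an ergodic measure-preserving transformation of a probability space $\Theta$. Let $y_{p,n}\colon\Theta\to H$ be measurable maps, where $p$ runs over a countable set and $n\in\mathbf Z$, such that
\[
Ay_{p,n}(\theta)=y_{p,n-1}(\tau\theta).
\]
Suppose that for almost every $\theta$ the vectors $y_{p,n}(\theta)$ span a dense subspace and $\sum_{p,n}\|y_{p,n}(\theta)\|^2<+\infty$. Then $A$ is ergodic with respect to an invariant probability measure with full support. If $\Theta$ is a single point, this measure is Gaussian and strongly mixing.
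\end{Lem}

\begin{proof}
Let $g=(g_{p,n})$ be a family of independent standard complex Gaussian variables, and let $s$ be the Bernoulli shift $(sg)_{p,n}=g_{p,n+1}$. For almost every $\theta$, the series
\[
\Phi(\theta,g)=\sum_{p,n}g_{p,n}\,y_{p,n}(\theta)
\]
converges almost surely and in quadratic mean. Up to a null set, its sum does not depend on the order of summation. Hence $A\Phi(\theta,g)=\Phi(\tau\theta,sg)$ almost surely. Since $s$ is strongly mixing, $\tau\times s$ is ergodic. So the law of $\Phi$ is invariant and ergodic for $A$. If $\Theta$ is a point, this law is Gaussian, and it is strongly mixing as a factor of $s$.

Now fix a typical $\theta$, a finite combination $x=\sum a_{p,n}y_{p,n}(\theta)$ and $\varepsilon>0$. Choose a finite set of indices containing the support of $a$, so large that the rest of the series has norm less than $\varepsilon$ with positive probability. Independently of this event, the terms indexed by the finite set add up to within $\varepsilon$ of $x$ with positive probability. So the support is full.
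\end{proof}

The necessity of (vi) rests on the following lemma of Bayart and Ruzsa \cite{br} (see also \cite{bmpp} for upper Banach density). We include a proof of the version that we need.

\begin{Lem}\label{BR}
Let $N\subset\mathbf Z_+$ have positive upper Banach density. Let $(\alpha_r)_{r\geq1}$ be positive numbers such that $(\alpha_{r+1}/\alpha_r)$ or $(\alpha_r/\alpha_{r+1})$ is bounded. If, for some $\eta\in\{-1,1\}$,
\[
\sup_{n\in N}\ \sum_{r\geq1,\ n+\eta r\in N}\alpha_r<+\infty,
\]
then $\sum_r\alpha_r<+\infty$.
\end{Lem}

\begin{proof}
Choose intervals $I_i$ with $|I_i|\to+\infty$ such that all the limits
\[
\delta_r=\lim_i\frac{|N\cap(N-r)\cap I_i|}{|I_i|},\qquad r\in\mathbf Z,
\]
exist and $\delta_0>0$. Then $\delta_{-r}=\delta_r$. Averaging the hypothesis over $n\in N\cap I_i$ and using Fatou's lemma, we get $\sum_{r\geq1}\delta_r\alpha_r<+\infty$.

Fix an integer $q\geq2/\delta_0$ and let $R=\{r\geq1;\ \delta_r\geq q^{-2}\}$. For any $r_1<\dots<r_q$, inclusion-exclusion applied to the sets $N-r_l$ gives
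\[
1\geq q\delta_0-\sum_{l<l'}\delta_{r_{l'}-r_l}.
\]
So some difference $r_{l'}-r_l$ lies in $R$. If the complement of $R$ contained arbitrarily long intervals, we could choose $r_1,\dots,r_q$ inductively with all differences outside $R$. Hence $R$ has bounded gaps. Since $\sum_{r\in R}\alpha_r<+\infty$, the assumption on the ratios gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Consider the following property:
\begin{itemize}
\item[$(*)$] for every non-empty open set $U$, there is $f$ such that $N=\{n\geq0;\ \TT^nf\in U\}$ has positive upper Banach density.
\end{itemize}
It clearly follows from (i) and from (ii). It also follows from (iii), since by Birkhoff's theorem the limiting frequency of visits to $U$ has integral equal to the measure of $U$. Moreover (iv) implies (iii), and (v) implies (i) and (ii). It remains to prove that $(*)$ implies (vi), and that (vi) implies (v) and (iv).

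\emph{Step 1: $(*)$ implies \eqref{a}.} Let $3\mid k$, and let $U$ be the open ball with centre $z^k$ and radius $\omega(k)^{-1/2}/2$. If $n$ and $n+r$ belong to $N$, then $|c_{k2^r}(\TT^nf)|=|c_k(\TT^{n+r}f)|>1/2$ by \eqref{ray}. So for $n\in N$,
\[
\sum_{r\geq1,\ n+r\in N}\frac1{\omega(k2^r)}\leq4\|\TT^nf\|^2\leq4\sup_{h\in U}\|h\|^2.
\]
The numbers $\alpha_r=1/\omega(k2^r)$ satisfy $\alpha_r\leq C\alpha_{r+1}$, so Lemma \ref{BR} applies.

\emph{Step 2: $(*)$ implies \eqref{b}.} Let $k\in E_\omega$, and let $U$ be the open ball with centre $z^k$ and radius $W(k)^{-1/2}/2$. If $n$ and $n-r$ belong to $N$, then \eqref{flux} applied to $\TT^{n-r}f-z^k$ gives $|c_{T^r(k)}(\TT^nf)-1|<1/2$. The integers $T^r(k)$ are distinct, so for $n\in N$,
\[
\sum_{r\geq1,\ n-r\in N}\frac1{\omega(T^r(k))}\leq4\|\TT^nf\|^2\leq4\sup_{h\in U}\|h\|^2.
\]
The numbers $\alpha_r=1/\omega(T^r(k))$ satisfy $\alpha_{r+1}\leq C\alpha_r$, so Lemma \ref{BR} applies again.

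\emph{Step 3: (vi) implies (v) and (iv).} Condition \eqref{a} extends at once to all multiples of $3$. So $\PP$ is dense by Theorem \ref{dense}, and $S(\PP)\subset\PP$ by Lemma \ref{sigma}. For every $k\geq3$, the vectors $S^nz^k$, $n\geq6$, are orthogonal, and their norms are square summable by \eqref{a}. For $k\in E_\omega$, the same holds for the vectors $\TT^nz^k$, by \eqref{b}. The other generators of $\PP$ are annihilated by a power of $\TT$. Hence, for every $f\in\PP$, the series $\sum\TT^nf$ and $\sum S^nf$ converge unconditionally, which is (v), and
\[
\sum_{n\geq0}\big(\|\TT^nf\|^2+\|S^nf\|^2\big)<+\infty.
\]
Enumerate the generators of $\PP$ as $(f_p)$. Put $y_{p,n}=\varepsilon_pS^nf_p$ for $n\geq0$ and $y_{p,n}=\varepsilon_p\TT^{-n}f_p$ for $n<0$. If the numbers $\varepsilon_p>0$ are small enough, Lemma \ref{series} applies with $\Theta$ a single point and gives (iv).
\end{proof}

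The proof shows that $(*)$ is equivalent to the other six assertions. Hence so are the properties lying between (ii) and $(*)$, such as $\mathcal U$-frequent hypercyclicity and reiterative hypercyclicity.

As an example, let $\omega(k)=4^{\nu(k)}/k$, where $\nu$ is the $2$-adic valuation. Then $\omega(k)=1/k$ for odd $k$, so $\liminf\omega=0$. We have $\omega(j)\leq2\omega(T(j))$ and $\omega(2k)=2\omega(k)$, so $\omega$ is admissible and satisfies \eqref{a}. Since $T^n(k)+1\leq(3/2)^n(k+1)$,
\[
\omega\big(2^n(3T^n(k)+1)\big)\geq\frac{2^n}{3T^n(k)+1}\longrightarrow+\infty.
\]
By Lemma \ref{below}, $E_\omega=\emptyset$. So $\TT$ is chaotic and ergodic for this weight, whether or not the Collatz Conjecture holds.

We end this section by showing that $E_\omega$ cannot be removed from our statements without proving part of the conjecture.

\begin{Prop}\label{divergent}
The map $T$ has an unbounded orbit if and only if there is an admissible weight satisfying \eqref{a} for which $\TT$ is not hypercyclic.
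\end{Prop}

\begin{proof}
If all orbits are bounded, then $E_\omega=\emptyset$ and \eqref{a} implies chaos. Suppose that the orbit $s_n=T^n(k)$ is unbounded. If the orbit of $j$ meets $\{s_n;n\geq0\}$, for the first time after $d$ steps and at the point $s_l$, put $\omega(j)=2^d8^{-l}$. Otherwise put $\omega(j)=j$. Then $\omega(j)\leq8\omega(T(j))$, so $\omega$ is admissible.

For a given $m$, only finitely many of the integers $m2^n$ belong to $\{s_l;l\geq0\}$, since $m2^n=s_l$ forces $m=s_{l+n}$. So $\omega(m2^{n+1})=2\omega(m2^n)$ for large $n$, and \eqref{a} holds. The elements of $G(k)$ are those with $d=l$, and there are at most $2^l$ of them for each $l$. Thus $W(k)\leq\sum_l4^l8^{-l}$ and $k\in E_\omega$. As $\omega(s_n)=8^{-n}$, Theorem \ref{A} shows that $\TT$ is not hypercyclic.
\end{proof}

\section{The role of the multiples of $3$}

Let $V$ be a rooted tree in which every vertex has a finite, non-zero number of children. We write $|u|$ for the depth of $u$, and $V_d$ for the set of vertices of depth $d$. Every vertex counts among its own descendants. Given $\omega\colon V\to(0,+\infty)$, let $H_\omega$ be the space of functions on $V$ with $\|x\|^2=\sum_u|x(u)|^2/\omega(u)<+\infty$, and let $(e_u)$ be its canonical basis. The backward shift is defined by
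\[
Bx(u)=\sum_{w\text{ child of }u}x(w).
\]
As in \eqref{bound}, it is bounded if and only if $\sum_{w\text{ child of }u}\omega(w)\leq C\omega(u)$ for some $C$ and all $u$.

Call a vertex \emph{linear} if each of its descendants has exactly one child. Linear vertices play the part of the multiples of $3$.

\begin{Thm}\label{trees}
\leavevmode
\begin{enumerate}
\item If every vertex has a linear descendant, then for every weight making $B$ bounded, $B$ is frequently hypercyclic if and only if it is chaotic.
\item If some vertex $v_0$ has no linear descendant, then there is a weight such that $B$ is bounded and ergodic with respect to a probability measure with full support, and every eigenvector with an eigenvalue of modulus at least $1$ vanishes at all descendants of $v_0$. In particular $B$ is frequently hypercyclic and not chaotic.
\end{enumerate}
\end{Thm}

For (2), we place thin barriers across the tree, which stop all these eigenvectors. The barriers lie at different depths on different branches. An orbit can therefore choose its branches so as to cross the barriers only at a sparse set of times.

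\begin{proof}
(1) Either property implies $(*)$. By the argument of Step 1 in the proof of Theorem \ref{B}, $1/\omega$ is then summable over the descendants of any linear vertex. For each $u$, let $\sigma(u)$ be a child of $u$ which is closest to a linear descendant. Then $\sigma^n(u)$ is linear for large $n$. So Theorem \ref{FHC} applies to the finitely supported functions, with $Se_u=e_{\sigma(u)}$.

(2) \emph{Step 1: construction of the weight.} Mark two children of every vertex, or its only child if it has just one. A path is \emph{marked} if it always moves to a marked child. If $w$ is a descendant of $v_0$, the number of marked paths from $w$ to depth $d$ tends to infinity with $d$. Indeed this number is non-decreasing, and if it were eventually constant then $w$ would have a linear descendant.

Let $b(d)=(d+1)^2$, so that $b(d)\leq b(d+1)\leq4b(d)$. Put $D_1=|v_0|$, and $\omega=1$ up to depth $D_1$. Let $j\geq1$, and suppose that $\omega$ has been defined up to depth $D_j$, with $\omega(u)\leq b(|u|)$. Choose successively:
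\begin{itemize}
\item $D_j'>D_j$ such that every descendant of $v_0$ in $V_{D_j}$ is the origin of at least $2^j$ marked paths to depth $D_j'$;
\item $\delta_j>0$ such that $\delta_j\leq\omega$ on $V_{D_j}$ and $2^j|V_{D_j}|\delta_j\leq2^{-j}$;
\item an integer $L_j\geq1$ such that $4^{L_j}\delta_j\geq b(D_{j+1})$, where $D_{j+1}=D_j'+2^jL_j$.
\end{itemize}
The last choice is possible because $b$ is a polynomial. For $0\leq i<2^j$, let
\[
I_{j,i}=[D_j'+iL_j,\ D_j'+(i+1)L_j).
\]
For each $w\in V_{D_j}$ we choose marked paths $\pi(w,i)$, $0\leq i<2^j$, from $w$ to depth $D_{j+1}$. If $w$ is a descendant of $v_0$, we take them to have distinct vertices at depth $D_j'$, and we call the vertex of $\pi(w,i)$ at depth $D_j'+iL_j$ a \emph{barrier}. Each of these paths contains exactly one barrier of depth in $(D_j,D_{j+1}]$. If $w$ is not a descendant of $v_0$, we take the $2^j$ paths to be equal, and put no barrier on them.

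The vertices with depth in $(D_j,D_{j+1}]$ form \emph{stage $j$}. Let $n_j$ be their number. For such a vertex $u$, with parent $u'$, define
\[
\omega(u)=\begin{cases}
\delta_j&\text{if $u$ is a barrier,}\\
\min\{4\omega(u'),\,b(|u|)\}&\text{if $u$ is another vertex of a chosen path,}\\
\min\{\omega(u'),\,2^{-j}\}/n_j&\text{otherwise.}
\end{cases}
\]
The inequality $\omega(u)\leq b(|u|)$ is preserved. Along a chosen path, $\omega$ does not decrease before the barrier, so the parent of a barrier has weight at least $\delta_j$. A vertex has at most two children on the chosen paths. Hence the children of a vertex $u$ with $|u|\geq D_1$ have total weight at most $9\omega(u)$, and $B$ is bounded.

If $u$ is followed on a chosen path by $m$ vertices which are not barriers, the last of them has weight $\min\{4^m\omega(u),b(|u|+m)\}$. By the choice of $L_j$, this gives two facts:
\begin{itemize}
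\item[(F1)] the last vertex of $\pi(w,i)$ has weight $b(D_{j+1})$;
\item[(F2)] if $\omega(w)=b(D_j)$, then $\omega(u)=b(|u|)$ for every $u$ on $\pi(w,i)$ with $|u|\notin I_{j,i}$.
\end{itemize}

\emph{Step 2: eigenvectors.} We use a cut-set argument in the style of Nash-Williams \cite{nw}. Let $Bx=\lambda x$ with $|\lambda|\geq1$. Let $v$ be a descendant of $v_0$, and let $j$ satisfy $D_j\geq|v|$. Let $\Gamma_j$ consist of the barriers of stage $j$ and of the vertices of stage $j$ lying on no chosen path. Its total weight is at most $2^{1-j}$.

Every infinite path starting at $v$ meets $\Gamma_j$: either it leaves the chosen paths during stage $j$, or it follows one of them to its end and meets its barrier. Let $\Gamma$ be the set of the first points at which these paths meet $\Gamma_j$. Iterating the equation $x=\lambda^{-1}Bx$ gives
\[
x(v)=\sum_{u\in\Gamma}\lambda^{|v|-|u|}x(u),\qquad\text{hence}\qquad|x(v)|^2\leq\|x\|^2\sum_{u\in\Gamma}\omega(u)\leq2^{1-j}\|x\|^2.
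\]
Letting $j\to+\infty$, we get $x(v)=0$. A periodic point is a sum of eigenvectors whose eigenvalues are roots of unity, so it vanishes at $v_0$. Thus $B$ is not chaotic.

\emph{Step 3: the ergodic measure.} Let $Q_j=2^jL_j$, and let $\Theta$ be the closure of the diagonal image of $\mathbf Z$ in $\prod_j\mathbf Z/Q_j\mathbf Z$, with its Haar measure. The rotation $\theta\mapsto\theta+1$ is ergodic, and each coordinate $\theta_j$ is uniformly distributed. The intervals $I_{j,i}$, $0\leq i<2^j$, partition an interval of length $Q_j$. So for $t\in\Theta$ there is a unique index $i_j(t)$ such that $t_j$ has a representative in $I_{j,i_j(t)}$.

For $v\in V$, let $j(v)$ be the least $j$ with $D_j\geq|v|$, and fix a descendant $\hat v$ of $v$ at depth $D_{j(v)}$. We define an infinite path $\gamma(v,t)=(\gamma_d(v,t))_{d\geq0}$, indexed by depth. It goes from the root to $\hat v$. Then, at each stage $j\geq j(v)$, it follows $\pi(w,i_j(t))$, where $w$ is the vertex it has reached at depth $D_j$.

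Let $j>j(v)$ and $D_j\leq d\leq D_{j+1}$. By (F1) and (F2), the vertex $\gamma_d(v,\theta+d)$ has weight $b(d)$ unless $d\in I_{j,i_j(\theta+d)}$. In this exceptional case, $d$ and $\theta_j+d$ are represented in the same interval of length $L_j$. So $\theta_j$ has a representative in $(-L_j,L_j)$. This last event depends neither on $v$ nor on $d$, and has probability at most $2^{1-j}$. By the Borel--Cantelli lemma, for almost every $\theta$ there is $J(\theta)$ such that it fails for all $j\geq J(\theta)$. Writing $R_j=\sum_{|u|\leq D_j}1/\omega(u)$, we obtain
\begin{equation}\label{energy}
\sum_{d\geq0}\|e_{\gamma_d(v,\theta+d)}\|^2\leq2+R_{j(v)+1}+R_{J(\theta)}\qquad\text{for every }v\in V.
\end{equation}
Choose $\varepsilon_v>0$ with $\sum_v\varepsilon_v^2(2+R_{j(v)+1})<+\infty$, and put
\[
y_{v,d}(\theta)=\varepsilon_v\,e_{\gamma_d(v,\theta+d)}\quad(d\geq0),\qquad y_{v,d}(\theta)=0\quad(d<0).
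\]
Then $By_{v,d}(\theta)=y_{v,d-1}(\theta+1)$, and $\sum_{v,d}\|y_{v,d}(\theta)\|^2<+\infty$ almost everywhere by \eqref{energy}. These vectors span a dense subspace, since $y_{v,|v|}(\theta)=\varepsilon_ve_v$. Lemma \ref{series} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The set $V_*$ is a tree with root $4$, in which the parent of $k\neq4$ is $T(k)$. The restriction of $\TT$ to $\mathcal Y_\omega$ is the backward shift on this tree. Every $k\in V_*$ has the child $2k$, and it has the second child $(2k-1)/3$ if $k\equiv2\pmod9$. As $2$ is a primitive root modulo $9$, no vertex is linear. Let $\omega$ be the weight on $V_*$ given by Theorem \ref{trees}(2) with $v_0=4$. The restriction of $\TT$ then has the required properties.

The other integers $k\geq3$ whose orbit reaches $1$ are of the form $m2^n$, where $m$ is an odd multiple of $3$ with $T(m)\in V_*$. Put $\omega(m2^n)=2^n\omega(T(m))$. If the orbit of $k$ does not reach $1$, put $\omega(k)=k$. The resulting weight satisfies \eqref{bound} and \eqref{a}, and $E_\omega=\emptyset$ by Lemma \ref{below}. So $\TT$ is chaotic on $\XX$ by Theorem \ref{B}.
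\end{proof}

The measure obtained in this way has an infinite second moment, as it must by \cite[Theorem \textup{on Hilbert spaces}, Section 1.3]{gl}. The remaining eigenvalues of the shift can be removed by recording the past of each orbit.

\begin{Cor}\label{noeig}
There is a bounded operator on a separable infinite-dimensional complex Hilbert space which is ergodic with respect to a probability measure with full support and has no eigenvalue.
\end{Cor}

\begin{proof}
Take $V=V_*$ and $v_0=4$, and keep the notation of the proof of Theorem \ref{trees}(2). Choose $r\colon V\to(0,+\infty)$ with $r\leq1/\omega$ and $\sum_ur(u)\leq1$. Let $K$ be the Hilbert space of sequences $x=(x_m)_{m\geq0}$ of functions on $V$ such that
\[
\|x\|_K^2=\|x_0\|^2+\sum_{m\geq1}\frac1{m^2}\sum_{u\in V}r(u)|x_m(u)|^2<+\infty.
\]
The operator $Ax=(Bx_0,x_0,x_1,\dots)$ is bounded on $K$. Suppose that $Ax=\lambda x$ with $x\neq0$. Then $\lambda\neq0$, $x_m=\lambda^{-m}x_0$, $x_0\neq0$ and $Bx_0=\lambda x_0$. Finiteness of $\|x\|_K$ forces $|\lambda|\geq1$, which contradicts Theorem \ref{trees}(2). So $A$ has no eigenvalue.

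For an infinite path $\gamma$ from the root and $d\in\mathbf Z$, let $\xi_d(\gamma)=(e_{\gamma_{d+m}})_{m\geq0}$, where $e_{\gamma_l}=0$ for $l<0$. Then $A\xi_d(\gamma)=\xi_{d-1}(\gamma)$, so the closed span $K_0$ of these vectors is invariant. It is clearly infinite-dimensional. We apply Lemma \ref{series} on $K_0$ to
\[
y_{v,d}(\theta)=\varepsilon_v\,\xi_d(\gamma(v,\theta+d)).
\]
For fixed $m$, the vertices $\gamma_{d+m}(v,\theta+d)$ have distinct depths. So the coordinates $m\geq1$ add at most $\sum_mm^{-2}\leq2$ to the sum in \eqref{energy}, and square summability holds. Finally, fix $\gamma$ and $d$, and let $v=\gamma_l$ with $l>\max\{d,0\}$. The path $\gamma(v,\theta+d)$ agrees with $\gamma$ up to depth $l$, so
\[
\|\varepsilon_v^{-1}y_{v,d}(\theta)-\xi_d(\gamma)\|_K^2\leq2\sum_{m>l-d}m^{-2},
\]
which tends to $0$ as $l\to+\infty$. Hence the vectors $y_{v,d}(\theta)$ span a dense subspace of $K_0$, and the restriction of $A$ to $K_0$ is the required operator.
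\end{proof}

\section{Open questions}

Theorem \ref{trees} shows that the criteria for chaos of \cite{gp2} do not characterize frequent hypercyclicity on general trees.

\begin{Ques}
For which weights is $\TT$ frequently hypercyclic on $\mathcal Y_\omega$? Is it then necessarily ergodic with respect to a measure with full support?
\end{Ques}

For the classical Bergman weight $\omega(k)=(k+1)/\pi$, B\'ehani asks whether the spectral radius $\rho(\TT)$ equals $\sqrt2$. It is in fact larger. By \cite[Proposition 2.1]{beh},
\[
\|\TT^n\|^2=\sup_{k\geq3}\sum_{T^n(j)=k}\frac{j+1}{k+1}.
\]
Consider a composition of $n$ inverse branches of $T$, of which $s$ are the branch $k\mapsto(2k-1)/3$. It is defined exactly on one residue class modulo $3^s$, and its contribution to the sum tends to $2^n3^{-s}$ as $k\to+\infty$ in this class. Averaging over $3^n$ consecutive large values of $k$ gives
\[
\|\TT^n\|^2\geq\sum_{s=0}^n\binom ns2^n9^{-s}=(20/9)^n,
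\]
so $\rho(\TT)\geq\sqrt{20}/3>\sqrt2$. We have not proved a matching upper bound.

\begin{Ques}
Is $\rho(\TT)=\sqrt{20}/3$ on the Bergman space?
\end{Ques}

\end{document}
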